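# A weight structure on the Malvenuto–Reutenauer Hopf algebra and the Jordan form of its antipode

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aguiar and Sottile proved that the Hopf algebra $\mathfrak SSym$ of permutations is cofree, counted its primitive elements, and showed that its antipode $S$ has infinite order. We refine their structure theorem. The operator $S^2-\mathrm{id}$ defines a canonical Hopf filtration whose associated graded is the symmetric algebra of a free and cofree Lie bialgebra. We compute the character of this Lie bialgebra. This gives a $q$-analogue of the Aguiar–Sottile count of primitive elements, a description of the decomposable primitive elements, and the complete Jordan form of $S$ in every degree. The results hold for all free and cofree graded connected Hopf algebras in characteristic zero.

## 1. Introduction

All fields have characteristic zero. All Hopf algebras are graded and connected, with finite-dimensional components. We write $H_+$ for the augmentation ideal, $P$ for the space of primitive elements, $\tilde\Delta$ for the reduced coproduct, and $h(t)=\sum_n\dim H_n\,t^n$.

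### Previous results

Aguiar and Sottile [AS, §6] proved that $\mathfrak SSym$ is a cofree coalgebra, gave a basis of $P$, and obtained
$$\sum_n\dim P_n\,t^n=1-\frac1{h(t)},\qquad h(t)=\sum_n n!\,t^n. \tag{1}$$
The algebra $\mathfrak SSym$ is also free [PR]. In [AS, §5] they gave formulas for $S$ and observed that it has infinite order. Later work includes the following.

- Foissy proved that $P$ is a free Lie algebra [F1], and that a free and cofree Hopf algebra is determined by $h(t)$ [F2].
- Benedetti and Sagan [BS] gave cancellation-free formulas for $S$ on special permutations.
- Aguiar and Lauve [AL] found the characteristic polynomial of $S$. Its eigenvalues are $\pm1$, and its traces have generating function $h(t^2)/h(t)$. They also proved that $(S^2-\mathrm{id})^{n-1}=0$ on $\mathfrak SSym_n$ for $n\ge2$.
- Grinberg [G] sharpened this to $(S+\mathrm{id})(S^2-\mathrm{id})^{n-2}=0$ for $n\geq3$.

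These results give the eigenvalues of $S$ and upper bounds for the sizes of its Jordan blocks. To my knowledge the blocks themselves had not been determined.

### New results

A nilpotent operator $N$ has a *monodromy filtration*. This is the unique finite decreasing filtration $F$ such that $NF^p\subseteq F^{p+2}$ and $N^k:\mathrm{gr}^{-k}\to\mathrm{gr}^k$ is bijective for all $k\geq0$. The vectors of a Jordan string $v,Nv,\dots,N^{m-1}v$ have *weights* $1-m,3-m,\dots,m-1$. We apply this to $N=S^2-\mathrm{id}$ on each $H_n$.

Given $h(t)\in1+t\mathbb Z[[t]]$, define Laurent polynomials $\ell_n(q)=\sum_p\ell_{n,p}q^p$ and $G_n(q)$ for $n\ge1$ as follows. Put
$$\Phi(z,q,t)=\prod_{n\ge1}\prod_{p\in\mathbb Z}(1-zq^pt^n)^{-\ell_{n,p}},\qquad
\sum_{n\geq1}G_n(q)t^n=q\Big(1-\frac1{\Phi(q^{-1},q,t)}\Big), \tag{2}$$
and require
$$G_n(q)\in\mathbb Z[q],\qquad \ell_n(q)=\ell_n(q^{-1}),\qquad \Phi(1,1,t)=h(t). \tag{3}$$
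These conditions have a unique solution, computed recursively. Indeed, $G_n-\ell_n$ depends only on $\ell_1,\dots,\ell_{n-1}$. So the three conditions determine $\ell_{n,p}$ for $p<0$, $p>0$ and $p=0$, respectively.

**Theorem A.** *Let $H$ be $\mathfrak SSym$, or any Hopf algebra that is free as an algebra and cofree as a coalgebra. Let $F$ be the monodromy filtration of $N=S^2-\mathrm{id}$.*

*(a) The product and coproduct preserve $F$, and $\mathrm{gr}_FH=\mathrm{Sym}(\mathfrak g)$ as a Hopf algebra, where $\mathfrak g$ is the space of primitive elements of $\mathrm{gr}_FH$. The commutator and $\Delta-\Delta^{\mathrm{op}}$ raise $F$ by one and induce a Lie bialgebra structure $([\,,],\delta)$ on $\mathfrak g$. It is free as a Lie algebra and cofree as a Lie coalgebra. Its part of degree $n$ and weight $p$ has dimension $\ell_{n,p}$.*

*(b) We have $\mathrm{gr}_FP=\ker\delta$ and $\sum_p\dim(\mathrm{gr}_F^pP_n)\,q^p=G_n(q)$. Moreover,*
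$$P\cap H_+^2=P\cap(S^2-\mathrm{id})H,\qquad \dim\big(P_n/(P_n\cap H_+^2)\big)=G_n(0).$$

*(c) For $\varepsilon=\pm1$ and $m\geq1$, the number of Jordan blocks of $S$ on $H_n$ of size $m$ and eigenvalue $\varepsilon$ is the coefficient of $q^{m-1}t^n$ in*
$$\tfrac12(1-q^{-2})\big(\Phi(1,q,t)+\varepsilon\,\Phi(-1,q,t)\big).$$

At $q=1$, part (b) reduces to (1). For $\mathfrak SSym$ we have $G_1=G_2=1$, and the next values are below. The last two columns list the numbers of blocks of sizes $1,2,3,\dots$.

| $n$ | $G_n(q)$ | eigenvalue $-1$ | eigenvalue $+1$ |
|---|---|---|---|
| 3 | $2+q$ | 3, 1 | 1 |
| 4 | $10+2q+q^2$ | 11, 2, 1 | 4, 1 |
| 5 | $55+12q+3q^2+q^3$ | 59, 13, 3, 1 | 13, 3, 1 |
| 6 | $377+66q+14q^2+3q^3+q^4$ | 393, 70, 15, 3, 1 | 72, 17, 5, 1 |
| 7 | $2892+452q+81q^2+17q^3+4q^4+q^5$ | 2978, 474, 87, 18, 4, 1 | 470, 97, 22, 5, 1 |

The resulting traces $-4,-12,-76,-470,-3530$ agree with [AL].

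**Corollary B.** *For $n\geq3$, the minimal polynomial of $S$ on $\mathfrak SSym_n$ is $(x+1)^{n-1}(x-1)^{n-2}$.*

**Corollary C.** *A series $h(t)\in1+t\mathbb Z[[t]]$ is the Hilbert series of a free and cofree Hopf algebra if and only if $G_n(0)\geq0$ for all $n$.*

A different description of $P\cap H_+^2$, namely $[P,P]$, is asserted in [F2, Proposition 12] and used there to characterize Hilbert series. Section 7 shows that this equality fails in $\mathfrak SSym$.

### Method

We construct a Lie bialgebra of two-coloured trees and prove Hodge–Riemann relations for it (§3). From it we extract free and cofree Lie bialgebras on which $[\,,]\circ\delta$ satisfies hard Lefschetz (§4). Their quantizations exhaust the free and cofree Hopf algebras (§§5–6). The two deep external inputs are stated as Theorems 2.2 and 5.1.

The Hodge-theoretic arguments follow the pattern of de Cataldo–Migliorini [dCM] and Elias–Williamson [EW]. The approach was suggested by the relation between bialgebras and perverse sheaves [KS], and by inverse Kazhdan–Lusztig polynomials of matroids [GX]. Neither of these two theories is used in the proofs.

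## 2. Lefschetz linear algebra

In §§2–5 we work over $\mathbb R$. All spaces in this section are finite-dimensional.

A *Lefschetz operator* on a $\mathbb Z$-graded space $E$ is an operator $L$ of degree 2 such that $L^k:E^{-k}\to E^k$ is bijective for all $k\ge0$. Equivalently, $L$ is the raising operator of a unique $\mathfrak{sl}_2$-action inducing the grading. This property passes to tensor products and symmetric powers, on which operators act by the Leibniz rule. A degree-preserving map intertwining two Lefschetz operators is an $\mathfrak{sl}_2$-map, since it is a highest weight vector of weight zero in the space of linear maps.

The monodromy filtration $W$ of a nilpotent operator $D$ is preserved by every operator commuting with $D$. If $D$ is self-adjoint for a nondegenerate form, then $(W^p)^\perp=W^{1-p}$. A Jordan basis shows that
$$\ker D\subseteq W^0,\qquad \ker D\cap W^1=\ker D\cap\operatorname{im}D. \tag{4}$$

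A *Poincaré space of level $m$* is a graded space, concentrated in degrees congruent to $m$ modulo 2, with a nondegenerate symmetric form pairing opposite degrees. We call this grading the *charge*, to distinguish it from other gradings. A self-adjoint Lefschetz operator $L$ *polarizes* the space if
$$(-1)^{(m-k)/2}\langle x,L^kx\rangle>0$$
for every nonzero $x$ of charge $-k\le0$ with $L^{k+1}x=0$.

We use two standard facts.

- Polarizations pass to orthogonal sums of spaces of equal level, and to tensor products, where levels add.
- (*Continuity.*) Suppose nondegenerate forms and self-adjoint Lefschetz operators vary continuously over an interval. If one member of the family is polarized, then all are. This holds because the forms $\langle x,L^ky\rangle$ on $\ker L^{k+1}\cap E^{-k}$ remain nondegenerate, so their signatures are constant.

For a graded subspace $X$, let $\mu(X)$ be the sum of the charges of a homogeneous basis.

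**Lemma 2.1.** *Suppose $L$ polarizes $E$. If $X\subseteq E$ is graded and $L$-stable, $\langle X,X\rangle=0$, and $\mu(X)\le0$, then $X=0$.*

*Proof.* The maps $L^k:X^{-k}\to X^k$ are injective. Since $\mu(X)\le0$, they are all bijective. If $X\ne0$, take a nonzero $x\in X$ of lowest charge $-k\le0$. Then $X^{k+2}=0$, so $L^{k+1}x=0$. Hence $\langle x,L^kx\rangle\neq0$, a contradiction. ∎

**Theorem 2.2 (relative hard Lefschetz).** *Let $D,\eta$ be commuting self-adjoint operators of charge 2 on a Poincaré space $E$. Suppose $\eta+\lambda D$ polarizes $E$ for every $\lambda\geq0$. Let $W$ be the monodromy filtration of $D$. Then, for all $p\in\mathbb Z$ and $j\geq0$, the operator $\eta^j$ maps the charge $p-j$ part of $\mathrm{gr}_W^pE$ bijectively onto its charge $p+j$ part.*

This is the Hodge–Tate case of the theorem of Cattani and Kaplan on relative monodromy filtrations [CK, Theorem 3.3]; see [CKS] for the passage from polarizations to nilpotent orbits. An algebraic proof is given in [AHL, Theorem 1.7], which applies to the algebra generated by $D,\eta$ and its subalgebra generated by $D$.

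On $\mathrm{gr}_WE$ call $p$ the *weight*, and define
$$\text{excess}=\text{charge}-\text{weight}.$$
Let $\bar D$ and $\bar\eta$ be the induced operators, of weights 2 and 0. Theorem 2.2 says that $\bar\eta$ is a Lefschetz operator for excess on each weight space.

**Corollary 2.3.** *The operator $\bar D+\bar\eta$ polarizes $\mathrm{gr}_WE$, with its induced form and charge grading.*

*Proof.* The map $\bar D$ preserves excess and commutes with $\bar\eta$. Hence $\bar\eta$ is a Lefschetz operator for excess on $Q_k=\ker(\bar D^{k+1}|\mathrm{gr}_W^{-k})$. Since
$$\mathrm{gr}_WE=\bigoplus_k Q_k\otimes\mathbb R[\bar D]/(\bar D^{k+1}),$$
the sum $\bar D+\bar\eta$ is a Lefschetz operator for charge.

Identify $E$ with $\mathrm{gr}_WE$ by a splitting compatible with charge. Let $g_\epsilon$ act by $\epsilon^p$ in weight $p$. For $\epsilon>0$, the operator $g_\epsilon(\eta+\epsilon^{-2}D)g_\epsilon^{-1}$ polarizes the form $\langle g_\epsilon^{-1}x,g_\epsilon^{-1}y\rangle$. As $\epsilon\to0$, these converge to $\bar D+\bar\eta$ and the induced form. Apply continuity. ∎

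## 3. Two-coloured trees

### 3.1. Hodge–Riemann relations

Let $\Gamma$ be a finite loopless multigraph on a nonempty vertex set $I$. To each oriented edge $e$ attach commuting variables $r_e$ (red) and $b_e$ (blue). Both change sign when $e$ is reversed.

Let $E(\Gamma)$ be the span of the monomials obtained by choosing a spanning tree and one of $r_e,b_e$ for each of its edges. The charge of a monomial is its number of blue variables minus its number of red variables. A monomial pairs to 1 with the monomial obtained by exchanging the letters $r$ and $b$, and to 0 with all monomials not proportional to that one. This makes $E(\Gamma)$ a Poincaré space of level $|I|-1$. It is zero if $\Gamma$ is disconnected.

For disjoint $J,K\subseteq I$, let $\beta_{JK}=-\beta_{KJ}$ be the sum of the $b_e$ over edges oriented from $J$ to $K$. When $I=J\sqcup K$ with both parts nonempty, define
$$m_{JK}:E(\Gamma|_J)\otimes E(\Gamma|_K)\to E(\Gamma),\qquad x\otimes y\mapsto\beta_{JK}xy.$$
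Its adjoint $\delta_{JK}$ sends $r_exy$ to $x\otimes y$ whenever $e$ goes from $J$ to $K$ and $x,y$ are tree monomials on $J,K$. It kills the monomials that are not of this form up to sign.

Also define $\pi_e=\partial/\partial r_e:E(\Gamma)\to E(\Gamma/e)$, where loops of the contraction $\Gamma/e$ are discarded. Its adjoint is multiplication by $b_e$. All these maps have charge 1. Put
$$D=\sum_{\{J,K\}}m_{JK}\delta_{JK},\qquad \eta=\sum_e b_e\pi_e.$$
The sums run over unordered bipartitions and unoriented edges. Both operators are self-adjoint. The operator $\eta$ recolours a red edge blue. The operator $D$ removes a red edge and reconnects the two components by a blue edge in all possible ways.

**Lemma 3.1.** *The maps $m_{JK}$, $\delta_{JK}$ and $\pi_e$ commute with $D$ and $\eta$. In particular, $D\eta=\eta D$.*

*Proof.* The operator $\eta$ is a derivation killing the blue variables. So it commutes with $m_{JK}$ and $\pi_e$.

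The terms of $Dx$ containing $r_e$ come from monomials of $x$ containing $r_e$, by removal of a different red edge $f$. The cut determined by $f$ does not separate the ends of $e$, and it is the cut determined by $f$ in the contracted tree. Thus $\pi_eD=D\pi_e$.

Now let $x,y$ be tree monomials on $J,K$, and let $f$ be a red edge of $x$. Write $x=r_fx_1x_2$, where $x_i$ is a tree monomial on $J_i$ and $f$ goes from $J_1$ to $J_2$. The contribution of $f$ to $D(\beta_{JK}xy)$ is
$$x_1x_2y\big(\beta_{J_1K}(\beta_{J_1J_2}-\beta_{J_2K})+\beta_{J_2K}(\beta_{J_1J_2}+\beta_{J_1K})\big)=\beta_{JK}\,(\beta_{J_1J_2}x_1x_2)\,y.$$
This is its contribution to $\beta_{JK}(Dx)y$. Red edges of $y$ are treated in the same way, so $m_{JK}$ commutes with $D$. Taking adjoints gives the statements for $\delta_{JK}$. ∎

**Proposition 3.2.** *For every $\lambda\geq0$, the operator $L=\eta+\lambda D$ polarizes $E(\Gamma)$.*

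*Proof.* For $\lambda=0$, the space is an orthogonal sum, over spanning trees, of tensor powers of the polarized space $\mathbb Rr\oplus\mathbb Rb$ with $r\mapsto b$. By continuity it suffices to show that $L$ is a Lefschetz operator for all $\lambda\geq0$. We use induction on $|I|$, the case $|I|=1$ being trivial.

Suppose $x$ has charge $-k<0$ and $L^kx=0$. By Lemma 3.1, the vectors $\pi_ex$ and $\delta_{JK}x$ are killed by $L^k$. They have charge $-(k-1)$ and lie in spaces of level $|I|-2$, which are polarized by induction. Now
$$0=\langle x,L^kx\rangle=\sum_e\langle\pi_ex,L^{k-1}\pi_ex\rangle+\lambda\sum_{\{J,K\}}\langle\delta_{JK}x,L^{k-1}\delta_{JK}x\rangle.$$
All nonzero terms have the same sign, so $\pi_ex=0$ for every $e$. Every monomial of negative charge contains a red variable, so $x=0$. Thus $L^k$ is injective in charge $-k$, and it is bijective by equality of dimensions. ∎

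### 3.2. The Lie bialgebra

We use vector species, that is, functors from finite sets and bijections to vector spaces [AM]. Their tensor product is $(M\otimes M')[I]=\bigoplus_{I=J\sqcup K}M[J]\otimes M'[K]$.

Let $\mathfrak a[I]$ be $E$ of the complete graph on $I$, and let $\mathfrak a[\varnothing]=0$. The maps $m_{JK}$ and $\delta_{JK}$ are the components of antisymmetric maps
$$[\,,]:\mathfrak a\otimes\mathfrak a\to\mathfrak a,\qquad \delta:\mathfrak a\to\mathfrak a\otimes\mathfrak a,$$
and $D=\frac12[\,,]\circ\delta$. The bracket is modelled on the usual bracket in Kontsevich's graph operad.

These maps make $\mathfrak a$ a Lie bialgebra. The Jacobi identity reduces to
$$\beta_{IJ}(\beta_{JK}-\beta_{KI})+\beta_{JK}(\beta_{KI}-\beta_{IJ})+\beta_{KI}(\beta_{IJ}-\beta_{JK})=0,$$
and the co-Jacobi identity is its adjoint. If $x=r_fx_1x_2$ as above, the contribution of $f$ to $\delta[x,y]$ is $[x_1,y]\otimes x_2+x_1\otimes[x_2,y]$ minus its flip. Summing over the red edges of $x$ and $y$ gives
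$$\delta[x,y]=x\cdot\delta y-y\cdot\delta x, \tag{5}$$
where the dot denotes the adjoint action.

Fix $I$ and put $C^j=(\Lambda^j\mathfrak a)[I]$. This is the orthogonal sum of the spaces $\mathfrak a[B_1]\otimes\dots\otimes\mathfrak a[B_j]$ over partitions of $I$ into $j$ blocks. It has level $|I|-j$ and is polarized by every $\eta+\lambda D$ with $\lambda\ge0$.

Let $\partial:C^{j+1}\to C^j$ be the Chevalley–Eilenberg differential, with $\partial(x\wedge y)=[x,y]$, and let $d$ be its adjoint. Both commute with $D$ and $\eta$. On $C^1$, the map $d$ is the cobracket and $D=\partial d$.

**Lemma 3.3.** *The sequence $C^3\xrightarrow{\partial}C^2\xrightarrow{\partial}C^1$ is exact. Hence so is its adjoint $C^1\xrightarrow{d}C^2\xrightarrow{d}C^3$.*

*Proof.* The space $C^j$ has a basis indexed by two-coloured spanning forests with $j$ components. The differential $\partial$ adds a blue edge in all ways that create no cycle, with coefficients $\pm1$. So the complex splits according to the set of red edges.

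Fix the red forest. The permitted blue sets are the independent sets of the graphic matroid contracted along that forest. They form a pure shellable simplicial complex [Bj], whose facets correspond to elements of $C^1$. A shelling partitions its faces into Boolean intervals $[R_i,B_i]$, such that the union of the first $i$ intervals is a subcomplex for every $i$. This filters our complex, with subquotients spanned by the intervals.

If $R_i=B_i$, the subquotient lies in $C^1$. Otherwise choose $e\in B_i\setminus R_i$. Adding $e$ is a bijection from the faces of the interval without $e$ to those with $e$. The subquotient is therefore the cone of an isomorphism, and is acyclic. So there is no homology outside $C^1$. ∎

## 4. The weight grading

The operator $D$ need not be a Lefschetz operator for charge. The main step is to construct a second grading for which it is.

**Proposition 4.1.** *The species $\mathfrak a$ has a grading by weight, compatible with charge, with the following properties.*

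1. *The form pairs opposite weights, and the bracket and cobracket have weight 1. For $|I|=1$, the line $\mathfrak a[I]$ has weight 0.*
2. *The operator $D$ is a Lefschetz operator for weight.*
3. *The subspace $\operatorname{im}\partial\cap\ker d$ of $\mathfrak a[I]$ has only positive weights.*

*Proof.* We use induction on $n=|I|$, the case $n=1$ being clear. Fix $I$ of size $n\geq2$. All complements below are chosen stable under the symmetric group of $I$, so the grading transports to all sets of size $n$. Put
$$E=\mathfrak a[I],\qquad A=\partial C^2,\qquad Z=\ker(d|_E)=A^\perp,\qquad R=A\cap Z.$$
By induction, $C^2$ and $C^3$ are bigraded by charge and weight.

*Step 1: definition of the grading.* By Lemma 3.3, $A\cong C^2/\partial C^3$. So $A$ has a bigrading for which $\partial:C^2\to A$ has weight 1.

By (5), the map $d\partial:C^2\to C^2$ is a sum of composites of one cobracket and one bracket on proper subsets of $I$. It therefore has weight 2. Since $\langle\partial y,\partial y'\rangle=\langle d\partial y,y'\rangle$, the form on $A$ pairs opposite weights. Its radical $R$ is thus bigraded.

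Write $A=R\oplus A_0$ with $A_0$ bigraded, and $Z=R\oplus V$ with $V$ graded by charge. The spaces $A_0$ and $V$ are nondegenerate and mutually orthogonal. The space $(A_0\oplus V)^\perp$ is nondegenerate of dimension $2\dim R$, and contains the isotropic subspace $R$.

Choose a charge-graded complement $R'$ of $R$ in $(A_0\oplus V)^\perp$. We may assume that $R'$ is isotropic: replace each $x\in R'$ by $x-\frac12x^*$, where $x^*\in R$ satisfies $\langle x^*,y\rangle=\langle x,y\rangle$ for all $y\in R'$.

Give $V$ weight 0, and give $R'$ the grading dual to that of $R$. The form on $E=A_0\oplus V\oplus R\oplus R'$ now pairs opposite weights. Since $\partial$ has weight 1, so does its adjoint $d$. This proves property 1. From now on, superscripts on $E$, $Z$ and $R$ denote weights.

*Step 2: an $\mathfrak{sl}_2$-action on $C^2$ and $C^3$.* By induction, $D$ is a Lefschetz operator for weight on these spaces. So the weight grading splits its monodromy filtration. Let $\eta_0$ be the weight-zero component of $\eta$. By Theorem 2.2, $\eta_0$ is a Lefschetz operator for excess on each weight space. By Corollary 2.3, $D+\eta_0$ polarizes $C^2$ for charge.

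Consider the maps $D$, $\partial:C^3\to C^2$, $d:C^2\to C^3$ and $d\partial:C^2\to C^2$. Each is homogeneous for weight and commutes with $\eta$, so it commutes with $\eta_0$. Each also preserves excess. They are therefore maps of modules for the $\mathfrak{sl}_2$-action defined by $\eta_0$. In any module for this action, the excesses of a homogeneous basis sum to zero.

*Step 3: if $k\geq1$, $x\in E^{-k}$ and $D^kx=0$, then $dx=0$.* Put $Y=d(E^{-k}\cap\ker D^k)$. Since $D^k=\partial D^{k-1}d$ on $E$, Lemma 3.3 gives
$$Y=\{y\in C^2\text{ of weight }1-k:\ dy=0,\ D^{k-1}y\in\partial C^3\}.$$
By Step 2, $Y$ is an $\mathfrak{sl}_2$-submodule. Also $D^kY=0$, while $D^{k-1}$ is injective in weight $1-k$ of $C^2$. Hence
$$X=Y\oplus DY\oplus\dots\oplus D^{k-1}Y$$
is stable under $D+\eta_0$. Both the weights and the excesses of a homogeneous basis of $X$ sum to zero, so $\mu(X)=0$.

For $y,y'\in Y$, the pairing $\langle D^ay,D^by'\rangle$ vanishes by weight unless $a+b=k-1$. In that case it equals $\langle D^{k-1}y,y'\rangle$, which vanishes because $D^{k-1}y\in\partial C^3$ and $dy'=0$. So $X$ is isotropic, and Lemma 2.1 gives $X=0$.

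*Step 4: $R\cap DE=R^{>0}$.* Let $x\in R^k$ with $k>0$. By Step 3, $E^{-k}\cap\ker D\subseteq Z=A^\perp$. So $x\in(\ker D)^\perp=DE$.

Conversely, suppose $x=Dy\in R$ is homogeneous of weight at most 0. We may take $y\in E^{-k}$ with $k\geq2$. Since $Dx=0$, we have $D^ky=0$. Step 3 gives $dy=0$, and so $x=\partial dy=0$.

*Step 5: $R=R^{>0}$.* Let $W$ be the monodromy filtration of $D$ on $E$. By (4), $R\subseteq\ker D\subseteq W^0$. Let $\bar R$ be the image of $R$ in $\mathrm{gr}_W^0E$. By (4) and Step 4, $\bar R\cong R/R^{>0}$ as charge-graded spaces.

The space $R$ is isotropic, killed by $D$ and stable under $\eta$. So $\bar R$ is isotropic and stable under $\bar D+\bar\eta$. This operator polarizes $\mathrm{gr}_WE$, by Proposition 3.2 and Corollary 2.3.

The map $\partial$ induces an excess-preserving isomorphism $\ker(d\partial|_{C^2})/\partial C^3\to R$. By Step 2, the excesses sum to zero in each weight space of $R$. Therefore
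$$\mu(\bar R)=\sum_{p\le0}p\dim R^p\le0.$$
Lemma 2.1 gives $\bar R=0$. This proves property 3.

Finally, $Z=R\oplus V$ has no negative weights. So Step 3 shows that $D^k$ is injective on $E^{-k}$. The form gives $\dim E^{-k}=\dim E^k$, which proves property 2. ∎

We next pass to a subobject with no indecomposable primitive elements on sets of size at least 2.

**Proposition 4.2.** *There is a weight-graded Lie sub-bialgebra $\mathfrak t\subseteq\mathfrak a$, equal to $\mathfrak a$ on singletons, on which the form is nondegenerate, and which has the following properties.*

1. *The sequence $\Lambda^3\mathfrak t\to\Lambda^2\mathfrak t\to\mathfrak t$ and its adjoint are exact.*
2. *The operator $D$ is a Lefschetz operator for weight.*
3. *For $|I|\geq2$, the space $\ker(\delta|_{\mathfrak t[I]})$ has only positive weights, and $(\mathfrak t/[\mathfrak t,\mathfrak t])[I]$ has only negative weights.*

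*Proof.* Suppose $\mathfrak t$ has been constructed on sets smaller than $I$. This gives nondegenerate subspaces $C_{\mathfrak t}^j\subseteq C^j$ for $j=2,3$, with $\partial C_{\mathfrak t}^3\subseteq C_{\mathfrak t}^2$ and $dC_{\mathfrak t}^2\subseteq C_{\mathfrak t}^3$. The orthogonal projections onto these subspaces therefore commute with $\partial:C^3\to C^2$. In particular, they preserve $\ker(\partial|_{C^2})=\partial C^3$. It follows that
$$\ker\partial\cap C_{\mathfrak t}^2=\partial C_{\mathfrak t}^3,\qquad A_{\mathfrak t}\cap A'=0, \tag{6}$$
where $A_{\mathfrak t}=\partial C_{\mathfrak t}^2$ and $A'=\partial\big((C_{\mathfrak t}^2)^\perp\big)$.

Put $B=(A')^\perp=\{x\in\mathfrak a[I]:dx\in C_{\mathfrak t}^2\}$. By (5), $A_{\mathfrak t}\subseteq B$. By (6), the pairing map $B\to A_{\mathfrak t}^*$ is surjective. Let $R_{\mathfrak t}$ be the radical of the form on $A_{\mathfrak t}$. Choose a weight-graded subspace $R'_{\mathfrak t}\subseteq B$, stable under the symmetric group, that maps isomorphically onto $R_{\mathfrak t}^*$. Define
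$$\mathfrak t[I]=A_{\mathfrak t}\oplus R'_{\mathfrak t}.$$
Since $A_{\mathfrak t}\subseteq\mathfrak t[I]\subseteq B$, closure under the bracket and cobracket is maintained.

An element of $\mathfrak t[I]$ orthogonal to $A_{\mathfrak t}$ has zero component in $R'_{\mathfrak t}$, so it lies in $R_{\mathfrak t}$. If it is also orthogonal to $R'_{\mathfrak t}$, it is zero. Thus $\mathfrak t[I]$ is nondegenerate, and
$$\ker(d|_{\mathfrak t[I]})\subseteq R_{\mathfrak t}\subseteq\operatorname{im}\partial.$$
By Proposition 4.1, this kernel has only positive weights. It is dual to $\mathfrak t[I]/A_{\mathfrak t}$, which gives property 3.

Property 1 follows from (6) and nondegeneracy. For property 2, the map $D^k$ is injective in weight $-k$ by Proposition 4.1, and opposite weights of $\mathfrak t[I]$ have equal dimensions. ∎

Now let $U=\bigoplus_{n\geq1}U_n$ be a graded space with finite-dimensional components, placed in weight 0. Define
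$$\mathfrak g=\mathfrak g(U)=\bigoplus_{k\geq1}\big(\mathfrak t[\{1,\dots,k\}]\otimes U^{\otimes k}\big)_{\mathfrak S_k}.$$
Evaluation of species on $U$ is an exact symmetric monoidal functor. So $\mathfrak g$ is an ordinary Lie bialgebra, graded by degree and weight, and finite-dimensional in each degree. Recall that a positively graded Lie algebra is free if and only if its second homology vanishes. Writing $\mathfrak g^*$ for the graded dual, Proposition 4.2 gives the following.

**Corollary 4.3.** *The bracket and cobracket of $\mathfrak g(U)$ preserve degree and have weight 1. The Lie algebras $\mathfrak g$ and $\mathfrak g^*$ are free. The operator $D=\frac12[\,,]\circ\delta$ is a Lefschetz operator for weight. Finally,*
$$\ker\delta=U\oplus(\text{positive weights}),\qquad \mathfrak g/[\mathfrak g,\mathfrak g]=U\oplus(\text{negative weights}).$$

## 5. Quantization

Identify $\mathrm{Sym}(\mathfrak g)$ with the enveloping algebra $\mathcal U(\mathfrak g)$ by symmetrization. This is an isomorphism of coalgebras.

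**Theorem 5.1 (Etingof–Kazhdan [EK]).** *For every Lie bialgebra $\mathfrak g$ there is a Hopf algebra structure on $\mathrm{Sym}(\mathfrak g)[[\hbar]]$, with the usual unit and counit, having the following properties.*

1. *The product agrees with that of $\mathcal U(\mathfrak g)$ modulo $\hbar^2$. The coproduct agrees with that of $\mathcal U(\mathfrak g)$ modulo $\hbar$. For $x\in\mathfrak g$, we have $\tilde\Delta x\equiv\frac\hbar2\delta x$ modulo $\hbar^2$.*
2. *In each component of the product or coproduct between symmetric powers, the coefficient of $\hbar^j$ is a linear combination of composites of permutations of tensor factors, brackets, and exactly $j$ cobrackets.*

For this form of the theorem see Ševera [Š], Theorem 2, its proof, and the subsequent remark on PROPs. There $\hbar$ enters only as a multiple of the infinitesimal braiding, which is linear in $\delta$. This gives the count of cobrackets.

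Take $\mathfrak g=\mathfrak g(U)$. A term with $i$ brackets and $j$ cobrackets preserves degree. It changes the total weight $p$ and the total number $k$ of factors from $\mathfrak g$ by
$$p\mapsto p+i+j,\qquad k\mapsto k-i+j. \tag{7}$$
Weights are bounded in each degree, so we may set $\hbar=1$. We obtain a graded connected Hopf algebra $H=H(U)$ with underlying space $\mathrm{Sym}(\mathfrak g)$.

Let $F^p$ be the sum of the weight spaces of weight at least $p$. By (7), the product and coproduct preserve $F$, and $\mathrm{gr}_FH$ is the usual Hopf algebra $\mathrm{Sym}(\mathfrak g)$. So the commutator and $\Delta-\Delta^{\mathrm{op}}$ raise $F$ by one. By Theorem 5.1(1), they induce the given bracket and cobracket on $\mathfrak g$.

The antipode preserves $F$, by the usual recursion, and induces $(-1)^k$ on $\mathrm{Sym}^k(\mathfrak g)$. The same holds for $S^{-1}$.

**Lemma 5.2.** *The Hopf algebra $H(U)$ is free and cofree.*

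*Proof.* For a filtration that is finite in each degree, freeness of the associated graded algebra implies freeness of the algebra: lift homogeneous free generators.

By (7), a term raises $p+k$ by $2j$. For the filtration by $p+k$, the associated graded algebra is therefore $\mathcal U(\mathfrak g)$, which is free.

Similarly, a term raises $p-k$ by $2i$. For the filtration by $p-k$, the associated graded Hopf algebra $H'$ retains only the terms without brackets. Such a term of the product vanishes if it contains a cobracket, because the two outputs of a last cobracket are symmetrized. So $H'=\mathrm{Sym}(\mathfrak g)$ as an algebra.

By (7), the component $\mathfrak g\to\mathfrak g\otimes\mathfrak g$ of the coproduct of $H'$ contains exactly one cobracket, so it equals $\frac12\delta$. Hence $(H')^*$ is cocommutative, with Lie algebra of primitive elements $\mathfrak g^*$. By the Cartier–Milnor–Moore theorem it equals $\mathcal U(\mathfrak g^*)$, which is free. Thus $H^*$ is free, that is, $H$ is cofree. ∎

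The relation between $S^2$ and $[\,,]\circ\delta$ is known [EK, part III, Appendix A]. We need only its leading term, which we compute directly.

**Lemma 5.3.** *The operator $N=S^2-\mathrm{id}$ raises $F$ by two and induces the derivation $-D$ of $\mathrm{Sym}(\mathfrak g)$. Consequently $F$ is the monodromy filtration of $N$.*

*Proof.* Let $x\in\mathfrak g$ have weight $p$. Write $\tilde\Delta x=\sum x'\otimes x''$, which is congruent to $\frac12\delta x$ modulo $F^{p+2}$. We have
$$Sx=-x-\sum S(x')x'',\qquad S^{-1}x=-x-\sum x''S^{-1}(x').$$
With $T=S-S^{-1}$, this gives
$$Tx=\sum\big(x''S(x')-S(x')x''\big)-\sum x''T(x'). \tag{8}$$
Both $T$ and the commutator raise $F$ by at least one, and $\tilde\Delta x\in F^{p+1}$. So $Tx\in F^{p+2}$.

Apply this conclusion to the first tensor factors of $\delta x$, which lie in $\mathfrak g$. It shows that the last sum in (8) lies in $F^{p+3}$. Writing $\delta x=\sum x_1\otimes x_2$, the first sum is congruent modulo $F^{p+3}$ to $\frac12\sum[x_2,-x_1]=Dx$. Hence
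$$Nx=STx\equiv-Dx\pmod{F^{p+3}}.$$

The space $F^p$ is spanned by products in $H$ of homogeneous elements of $\mathfrak g$ with total weight at least $p$. Since $S^2$ is an algebra automorphism, the first assertion follows. The second follows because $D$ is a Lefschetz operator on $\mathrm{Sym}(\mathfrak g)$ in each degree. ∎

**Lemma 5.4.** *In $H(U)$ we have $\mathrm{gr}_FP=\ker\delta$ and $P\cap H_+^2=P\cap F^1=P\cap NH$. Moreover, $P/(P\cap H_+^2)\cong U$.*

*Proof.* The leading term of a primitive element is primitive in $\mathrm{Sym}(\mathfrak g)$, so it lies in $\mathfrak g$. It is killed by $\delta$, because $\Delta-\Delta^{\mathrm{op}}$ kills $P$. Thus $\mathrm{gr}_FP\subseteq\ker\delta$. Both spaces have Hilbert series $1-1/h(t)$, by the freeness of $H^*$ and of $\mathcal U(\mathfrak g^*)$. So they are equal. In particular $P\subseteq F^0$ and $\mathrm{gr}_F^0P=U$, by Corollary 4.3.

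Products and commutators show that $\mathrm{gr}_F(H_+^2)\supseteq\mathrm{Sym}^{\geq2}(\mathfrak g)\oplus[\mathfrak g,\mathfrak g]$. The quotients of $\mathrm{Sym}^{\ge1}(\mathfrak g)$ by these two spaces both have Hilbert series $1-1/h(t)$, by the freeness of $H$ and of $\mathcal U(\mathfrak g)$. Hence
$$\mathrm{gr}_F(H_+/H_+^2)=\mathfrak g/[\mathfrak g,\mathfrak g].$$

This space has no positive weights, so $F^1\subseteq H_+^2$. Also $\mathrm{gr}_F^0P=U$ injects into it. Therefore $P\cap H_+^2=P\cap F^1$, with quotient $U$. Finally $NP=0$, so Lemma 5.3 and (4) give $P\cap F^1=P\cap NH$. ∎

## 6. Proofs of the main results

The following lemma is due to Foissy [F2, §1.3]. We include a short proof, which is independent of the assertion discussed in §7.

**Lemma 6.1.** *A free and cofree Hopf algebra is determined up to graded isomorphism by the numbers $u_n=\dim\big(P_n/(P_n\cap H_+^2)\big)$.*

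*Proof.* Suppose two such Hopf algebras have been identified in degrees less than $n$, compatibly with products and coproducts.

By freeness, $A=(H_+^2)_n$ is the cokernel of the map $(H_+^{\otimes3})_n\to(H_+^{\otimes2})_n$ given by $a\otimes b\otimes c\mapsto ab\otimes c-a\otimes bc$. Dually, $B=\tilde\Delta H_n$ is the kernel of $\tilde\Delta\otimes\mathrm{id}-\mathrm{id}\otimes\tilde\Delta$ on $(H_+^{\otimes2})_n$. So $A$ and $B$ are determined by the lower degrees. Since $\Delta$ is multiplicative, so is the map $f=\tilde\Delta|_A:A\to B$.

Fix a complement $B'$ of $f(A)$ in $B$. In each Hopf algebra, lift $B'$ to $H_n$ and choose a complement $V$ of $P_n\cap A$ in $P_n$. Then $H_n=A\oplus B'\oplus V$, and $\tilde\Delta$ acts on the three summands by $f$, the inclusion, and zero. Since $\dim V=u_n$, the identification extends to degree $n$. ∎

**Proof of Theorem A.** Choose a real graded space $U$ with $\dim U_n=u_n$. Extend scalars to a field containing both $\mathbb R$ and the ground field of $H$. By Lemmas 5.2, 5.4 and 6.1, $H$ and $H(U)$ become isomorphic. All assertions of the theorem are unaffected by extension of scalars, so we may assume $H=H(U)$.

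Section 5 now proves (a) and (b), apart from the dimension formulas. Temporarily define $\ell_n(q)$ to be the weight character of $\mathfrak g_n$, and define $\Phi$ and $G_n$ by (2). We check (3).

The series $\Phi$ is the character of $\mathrm{Sym}(\mathfrak g)$, with $z$ recording the number of factors. So $\Phi(1,1,t)=h(t)$. The Lefschetz property gives $\ell_n(q)=\ell_n(q^{-1})$.

Assign the monomial $q^{p-1}t^n$ to the dual of the weight $p$ part of $\mathfrak g_n$. Since $\delta$ has weight 1, this is a Lie algebra bigrading of $\mathfrak g^*$. This Lie algebra is free, with space of generators dual to $\ker\delta$. If $\chi(q,t)$ denotes the character of $\ker\delta$, the Poincaré–Birkhoff–Witt theorem gives
$$\Phi(q^{-1},q,t)=\frac1{1-q^{-1}\chi(q,t)}.$$
Thus $\sum_nG_n(q)t^n=\chi(q,t)$. By Corollary 4.3, $G_n\in\mathbb Z[q]$ and $G_n(0)=u_n$. This proves (3). By uniqueness of its solution, (a) and (b) follow.

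For (c), let $H_n^\varepsilon$ be the generalized $\varepsilon$-eigenspace of $S$. The projection onto it is a polynomial in $S$, so it preserves $F$. Therefore
$$\mathrm{gr}_FH_n^\varepsilon=\bigoplus_{(-1)^k=\varepsilon}\mathrm{Sym}^k(\mathfrak g)_n.$$
Summed over $n$, these spaces have character $\frac12\big(\Phi(1,q,t)+\varepsilon\Phi(-1,q,t)\big)$.

On $H_n^\varepsilon$ we have $N=(S-\varepsilon)(S+\varepsilon)$, and the second factor is invertible. So $N$ and $S-\varepsilon$ have the same Jordan type there. Since $F$ is the monodromy filtration, the number of blocks of size $m$ is
$$\dim\mathrm{gr}_F^{m-1}H_n^\varepsilon-\dim\mathrm{gr}_F^{m+1}H_n^\varepsilon.$$
This is the coefficient stated in (c). ∎

**Proof of Corollary B.** Label each bihomogeneous part of $\mathfrak g^*$ by the weight of the part of $\mathfrak g$ dual to it. The free generators of $\mathfrak g^*$ then have nonnegative weights. A Lie monomial in $k$ generators of weights $p_1,\dots,p_k$ has weight $\sum p_i-(k-1)$.

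Since $G_1=G_2=1$, there is one generator $x$ of degree 1 and one generator $y$ of degree 2, both of weight 0. In degree $n\geq2$, Lie monomials of length $n$ vanish, while $(\operatorname{ad}x)^{n-2}y\neq0$. So the lowest weight of $\mathfrak g_n$ is $2-n$. By symmetry, the highest is $n-2$.

It follows that the highest weight of $\mathrm{Sym}^k(\mathfrak g)_n$ is $n-k-1$ for $1\le k<n$, and 0 for $k=n$. For $n\geq3$, the maximum is $n-2$ over odd $k$ and $n-3$ over even $k$. The largest Jordan blocks therefore have size $n-1$ for the eigenvalue $-1$ and size $n-2$ for the eigenvalue $+1$. ∎

**Proof of Corollary C.** Necessity follows from Theorem A(b). For sufficiency, note that $G_n(0)-\ell_{n,0}$ depends only on $\ell_1,\dots,\ell_{n-1}$. So the sequence $(G_n(0))_n$ determines all $\ell_n$, and hence determines $h$. If this sequence is nonnegative, choose $U$ with $\dim U_n=G_n(0)$. By Lemma 5.4 and Theorem A(b), the Hilbert series of $H(U)$ gives the same sequence, so it equals $h$. ∎

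## 7. A decomposable primitive element outside $[P,P]$

**Proposition 7.1.** *In $\mathfrak SSym$, we have $P\cap H_+^2\neq[P,P]$.*

*Proof.* Let $U$ be a graded complement of $P\cap H_+^2$ in $P$. Its components of degrees $1,2,3$ have dimensions $1,1,2$. Choose a homogeneous basis $x_1,\dots,x_4$ of these components. By cofreeness, there are homogeneous elements $z_{ij}=-z_{ji}$ with
$$\tilde\Delta z_{ij}=x_i\otimes x_j-x_j\otimes x_i.$$
Define the degree 9 element
$$\omega=\sum_{\sigma\in\mathfrak S_4}\operatorname{sgn}(\sigma)\,\big[z_{\sigma(1)\sigma(2)},[x_{\sigma(3)},x_{\sigma(4)}]\big]\in H_+^2.$$
For primitive $y$, the tensor $\tilde\Delta[z_{ij},y]$ equals $[x_i,y]\otimes x_j+x_i\otimes[x_j,y]$ minus its flip. After alternation, each of these terms vanishes by the Jacobi identity. So $\omega\in P$.

Let $\pi:H_+\to H_+/H_+^2$ be the projection. The map $(\pi\otimes\pi)(\tilde\Delta-\tilde\Delta^{\mathrm{op}})$ kills $P+H_+^2$ and takes the six elements $z_{ij}$ with $i<j$ to independent tensors. Hence these six elements, together with a homogeneous basis of $U$, are independent modulo $H_+^2$. They therefore belong to a set of free generators of $H$. It follows that $\omega$ is not in the subalgebra generated by $U$.

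If $P\cap H_+^2$ were equal to $[P,P]$, then $U$ would generate the Lie algebra $P$. This contradicts $\omega\in P$. ∎

The freeness of the Lie algebra $P$, proved in [F1], is not affected.

## References

[AHL] O. Amini, J. Huh, M. Larson, *A decomposition theorem for Lefschetz modules*, arXiv:2511.02026.

[AL] M. Aguiar, A. Lauve, *The characteristic polynomial of the Adams operators on graded connected Hopf algebras*, Algebra Number Theory 9 (2015); arXiv:1403.7584.

[AM] M. Aguiar, S. Mahajan, *Monoidal Functors, Species and Hopf Algebras*, Amer. Math. Soc., 2010.

[AS] M. Aguiar, F. Sottile, *Structure of the Malvenuto–Reutenauer Hopf algebra of permutations*, Adv. Math. 191 (2005); arXiv:math/0203282.

[Bj] A. Björner, *The homology and shellability of matroids and geometric lattices*, in *Matroid Applications*, Cambridge Univ. Press, 1992.

[BS] C. Benedetti, B. Sagan, *Antipodes and involutions*, J. Combin. Theory Ser. A 148 (2017); arXiv:1410.5023.

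[CK] E. Cattani, A. Kaplan, *Polarized mixed Hodge structures and the local monodromy of a variation of Hodge structure*, Invent. Math. 67 (1982).

[CKS] E. Cattani, A. Kaplan, W. Schmid, *Degeneration of Hodge structures*, Ann. of Math. 123 (1986).

[dCM] M. de Cataldo, L. Migliorini, *The Hodge theory of algebraic maps*, Ann. Sci. École Norm. Sup. 38 (2005).

[EK] P. Etingof, D. Kazhdan, *Quantization of Lie bialgebras I, II, III*, Selecta Math. 2 (1996) and 4 (1998).

[EW] B. Elias, G. Williamson, *The Hodge theory of Soergel bimodules*, Ann. of Math. 180 (2014).

[F1] L. Foissy, *Bidendriform bialgebras, trees, and free quasi-symmetric functions*, J. Pure Appl. Algebra 209 (2007).

[F2] L. Foissy, *Free and cofree Hopf algebras*, J. Pure Appl. Algebra 216 (2012). Numbering follows arXiv:1010.5402.

[G] D. Grinberg, *On the square of the antipode in a connected filtered Hopf algebra*, Commun. Math. 31 (2023); arXiv:2109.02101.

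[GX] A. L. L. Gao, M. H. Y. Xie, *The inverse Kazhdan–Lusztig polynomial of a matroid*, J. Combin. Theory Ser. B 151 (2021).

[KS] M. Kapranov, V. Schechtman, *Shuffle algebras and perverse sheaves*, Pure Appl. Math. Q. 16 (2020).

[PR] S. Poirier, C. Reutenauer, *Algèbres de Hopf de tableaux*, Ann. Sci. Math. Québec 19 (1995).

[Š] P. Ševera, *Quantization of Lie bialgebras revisited*, Selecta Math. 22 (2016); arXiv:1401.6164.
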